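# Porosity and the Brown–Shields criterion in superharmonically weighted Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahajji-El Idrissi, El-Fallah, Elmadani and Hanine proved the Brown–Shields criterion for cyclicity when the boundary zeros of the function meet the support of the Riesz measure in a countable set. We replace "countable" by "σ-porous", identify the generated invariant subspace, and prove that no larger class of compact sets works. In the classical Dirichlet space, where the Brown–Shields conjecture was recently disproved, we prove it for all $f$ with $\log|f|\in L^p$ for some $p>1$. We show that this last statement fails in every $\mathcal D_\alpha$, $0<\alpha<1$.

## 1. Introduction

Let $m$ and $dA$ be normalized length and area on $\mathbb T$ and $\mathbb D$. Write $|I|=m(I)$, let $x_I$ be the midpoint of an arc $I$, and put $d_K=\operatorname{dist}(\cdot,K)$ and $K_t=\{\zeta\in\mathbb T:d_K(\zeta)\le t\}$.

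Every positive superharmonic weight has the form
$$\omega(z)=\int_{\mathbb D}\log\Big|\frac{1-\bar wz}{z-w}\Big|^2\frac{d\rho(w)}{1-|w|^2}+\int_{\mathbb T}\frac{1-|z|^2}{|w-z|^2}\,d\rho(w)$$
for a finite positive measure $\rho$ on $\overline{\mathbb D}$. The space $\mathcal D_\rho\subset H^2$ has norm
$$\|f\|^2=\|f\|_2^2+D(f),\qquad D(f)=\int_{\mathbb D}|f'|^2\omega\,dA.$$
The weights $1$ and $(1-|z|^2)^\alpha$ give $\mathcal D$ and $\mathcal D_\alpha$. We write $\operatorname{cap}$ for the associated capacity (see §2) and $[f]$ for the closed shift-invariant subspace generated by $f$. Put
$$Z(f)=\{\zeta\in\mathbb T:\lim_{r\to1}f(r\zeta)=0\},\qquad \underline Z(f)=\{\zeta\in\mathbb T:\liminf_{z\to\zeta}|f(z)|=0\},$$
$$\mathcal D_\rho(E)=\{g\in\mathcal D_\rho:\operatorname{cap}(E\setminus Z(g))=0\}.$$
For outer $f$, the Brown–Shields criterion [BS] is the statement
$$[f]=\mathcal D_\rho\iff \operatorname{cap}Z(f)=0.\tag{BS}$$

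### Known results

* For general $\rho$ carried by $\mathbb D$, (BS) holds if $\underline Z(f)\cap\operatorname{supp}\rho$ is countable [BEEH, Theorem 2]. That paper also describes all invariant subspaces when $\mathbb T\cap\operatorname{supp}\rho$ is countable. Its predecessors are [HS, RS3] for $\mathcal D$ and [EEK] for harmonic weights. A further class of harmonic weights is treated in [EEL].
* In $\mathcal D$, an outer $f$ is cyclic if $E=\underline Z(f)$ satisfies $|E_t|=O(t^\gamma)$ for some $\gamma>0$ and $\int_0dt/|E_t|=\infty$ [EKR1]. In $\mathcal D_\alpha$, (BS) holds for continuous $f$ whose zero set is a generalized Cantor set [EKR2].
* For harmonic weights, continuous outer $f$ and a porous zero set $E$, El-Fallah, Kellay and Mahzouli [EKM] prove cyclicity if $\rho(E_t)=O(h(t))$ for a regular $h$ with $\int_0dt/h=\infty$.
* Chen, Fang and Guo [CFG] disproved (BS) in $\mathcal D$. Malman [Ma] gave smooth counterexamples whose zero set $E$ is a Carleson set, that is, $\log d_E\in L^1(\mathbb T)$.

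### New results

A compact set $K\subset\mathbb T$ is *porous* (a Kotochigov set) if there is $\kappa>0$ such that every arc $I$ contains an arc of length $\kappa|I|$ missing $K$. A set is *σ-porous* if it is covered by countably many porous compact sets, with no uniformity in $\kappa$. Countable sets are σ-porous. A σ-porous compact set can have Hausdorff dimension one.

**Theorem A.** Let $\rho$ be arbitrary and let $f\in\mathcal D_\rho$ be outer. If $\underline Z(f)\cap\operatorname{supp}\rho$ is σ-porous, then $[f]=\mathcal D_\rho(Z(f))$. In particular, (BS) holds for $f$.

**Theorem B.** For a compact set $K\subset\mathbb T$, the following are equivalent.

* (a) $K$ is σ-porous.
* (b) Whenever $\mathbb T\cap\operatorname{supp}\rho\subset K$, every nonzero invariant subspace of $\mathcal D_\rho$ equals $\Theta H^2\cap\mathcal D_\rho(E)$ for some inner $\Theta$ and some $E\subset\mathbb T$.
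* (c) Whenever $\rho$ is carried by $\mathbb D$ and $\mathbb T\cap\operatorname{supp}\rho\subset K$, (BS) holds for all outer $f\in\mathcal D_\rho$.
* (d) Whenever $\rho$ is carried by $\mathbb T$, (BS) holds for all outer $f\in C^\infty(\overline{\mathbb D})$ whose zeros lie in $K$.

Thus σ-porosity is the exact condition that can replace countability in Theorem 2 and Corollaries 1 and 2 of [BEEH]. For the classical weight, more is true.

**Theorem C.** In $\mathcal D$, (BS) holds for an outer $f$ under either of the following assumptions.

* (i) $|f(z)|\ge\exp(-C(1-|z|)^{-\sigma})$ on $\mathbb D$ for some $\sigma<1$. This holds if $\log|f|\in L^p(\mathbb T)$ for some $p>1$.
* (ii) $\underline Z(f)$ is covered by countably many compact sets $K$, each with $\log d_K\in L^p(\mathbb T)$ for some $p>1$.

By [CFG, Ma], neither $\sigma=1$ nor $p=1$ is allowed. Part (ii) weakens the first hypothesis of [EKR1] and replaces the second by the necessary condition $\operatorname{cap}Z(f)=0$.

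**Theorem D.** Let $0<\alpha<\beta<1$. There is a compact set $E$ of $\mathcal D_\alpha$-capacity zero with
$$|E_t|=O(t^{1-\beta}),\qquad\int_0^1\frac{dt}{t^\alpha|E_t|}=\infty,$$
such that no $f\in\mathcal D_\alpha$ with $|f|\lesssim d_E$ on $\mathbb D$ is cyclic. This applies to the outer function with boundary modulus $d_E^2$, which has $\underline Z(f)=E$ and $\log|f|\in L^p$ for all $p<\infty$.

So Theorem C does not extend to $\mathcal D_\alpha$. Theorem D also shows that the cyclicity theorem for $\mathcal D_\alpha$ in [BEEH, §6.3, Theorem 6.6] is false as stated. The results we quote from [BEEH] do not depend on that theorem.

## 2. Preliminaries

For $h\in L^2(\mathbb T)$ and $w\in\overline{\mathbb D}$, put
$$D_w(h)=\inf_{a\in\mathbb C}\int\frac{|h(\zeta)-a|^2}{|\zeta-w|^2}\,dm(\zeta),\qquad D(h)=\int D_w(h)\,d\rho(w).$$
Let $\mathcal H$ be the space on which $\|h\|^2=\|h\|_2^2+D(h)$ is finite. Define
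$$\operatorname{cap}E=\inf\{\|h\|^2:|h|\ge1\text{ a.e. on a neighbourhood of }E\}.$$
Directly from the definition, Lipschitz maps act on $\mathcal H$, contractions do not increase $D$, and $\mathcal H\cap L^\infty$ is an algebra. Also $\|\sup_n h_n\|^2\le\sum\|h_n\|^2$ for $h_n\ge0$, so capacity is countably subadditive.

Let $\chi_J$ be a trapezoidal function equal to $1$ on $2J$ and supported in $3J$. Taking $a=0$ for distant $w$ and $a=\chi_J(w/|w|)$ for nearby $w$ gives
$$\|\chi_J\|^2\lesssim |J|+\int\frac{|J|\,d\rho(w)}{(|J|+|w-x_J|)^2}.\tag{2.1}$$

For outer $f,g$, let $f\vee g$ and $f\wedge g$ be the outer functions with boundary moduli $\max(|f|,|g|)$ and $\min(|f|,|g|)$. We use the following known facts. See [RS1, RS2] for harmonic weights, and [Al] and [BEEH, Theorem 1 and §§2–5] in general.

**(F1)** The two definitions of $D$ agree on $H^2$, and polynomials are dense in $\mathcal D_\rho$. If $F\in H^2$ and $D_w(F)<\infty$, then $F=F(w)+(z-w)\varphi$ with $\varphi\in H^2$ and $\|\varphi\|_2^2=D_w(F)$. Every $h\in\mathcal H$ is $k_1+\bar k_2$, with $k_i\in\mathcal D_\rho$, $k_2(0)=0$ and $\|h\|^2=\|k_1\|^2+\|k_2\|^2$. Moreover,
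$$\|F\|^2\asymp|F(0)|^2+\int|F'|^2V\,dA,\qquad V(z)=(1-|z|^2)\Big(1+\int\frac{d\rho(w)}{|1-\bar wz|^2}\Big).$$

**(F2)** If $f,g\in\mathcal D_\rho$ and $|g|\lesssim|f|$ on $\mathbb D$, then $g\in[f]$. A closed subspace contains the pointwise limits of its norm-bounded sequences.

**(F3)** Every nonzero invariant subspace equals $[\phi]$ for a multiplier $\phi$ with $|\phi|\le1$. The map $g\mapsto\phi g$ is an isometry of $\mathcal D_{|\phi|^2\rho}$ onto it.

**(F4)** Removing an inner factor does not increase $D$. For outer $f,g\in\mathcal D_\rho$, both $D(f\vee g)$ and $D(f\wedge g)$ are at most $D(f)+D(g)$, and
$$[f\wedge1]=[f],\quad [f\vee g]=\overline{[f]+[g]},\quad [fg]=[f]\cap[g],\quad[\Theta f]=\Theta H^2\cap[f].$$
The last two identities assume, respectively, that $fg\in\mathcal D_\rho$, and that $\Theta$ is inner with $\Theta f\in\mathcal D_\rho$.

We include a proof of the facts about radial limits that we need.

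**Lemma 1.** Each $\mathcal D_\rho(E)$ is a closed invariant subspace. If $f\in\mathcal D_\rho$ and $\operatorname{cap}Z(f)=0$, there are open sets $\Omega$ of arbitrarily small capacity such that $|f|$ is bounded away from zero on $\mathbb T\setminus\Omega$.

*Proof.* For $F\in\mathcal D_\rho$, put $F^+(w)=\sup_{r<1}|F(rw)|$. Write $F=F(w)+(z-w)\varphi$ as in (F1). For $\zeta\in\mathbb T$,
$$F(r\zeta)-F(rw)=r(\zeta-w)\varphi(r\zeta)-(1-r)w\,(\varphi(r\zeta)-\varphi(rw)).$$
Let $M$ be the Hardy–Littlewood maximal operator. The Poisson formula gives $(1-|z|)|\varphi(z)|\lesssim|z-\zeta|M\varphi(\zeta)$. Hence both terms above are $O(|\zeta-w|M\varphi(\zeta))$. For the second term, apply the bound at $r\zeta$ and $rw$ if $|\zeta-w|\ge(1-r)/4$, and otherwise use Cauchy's estimate on $B(r\zeta,(1-r)/2)$.

Thus $|F^+(\zeta)-F^+(w)|\lesssim|\zeta-w|M\varphi(\zeta)$, so $D_w(F^+)\lesssim D_w(F)$ and $\|F^+\|\lesssim\|F\|$. The set $\{F^+>t\}$ is open, so
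$$\operatorname{cap}\{\zeta\in\mathbb T:F^+(\zeta)>t\}\lesssim\|F\|^2/t^2.$$
Applied to $F-F_n$, where $F_n\in\mathcal D_\rho(E)$ and $F_n\to F$, this proves closedness. Invariance is clear.

Now apply it to $f-p_n$, with polynomials $p_n$ converging rapidly to $f$. It follows that $f(r\zeta)$ converges uniformly off an open set of arbitrarily small capacity. Enlarge this set to contain $Z(f)$. On its compact complement, $f$ is continuous and has no zeros. ∎

In particular $[f]\subset\mathcal D_\rho(Z(f))$, which gives the implication $\Rightarrow$ in (BS).

## 3. Analytic correction on a porous set

In this section $K\neq\emptyset$ is porous and $d=d_K$. We show that any function in $\mathcal H$ can be made analytic by a correction that is small near $K$. The use of an outer function for such corrections is in the spirit of Dyn'kin [Dy].

Porosity gives $\eta\in(0,1)$ with $\int_Id^{-\eta}dm\lesssim|I|^{1-\eta}$ for all arcs $I$ ([Dy]; see also [EKM, §3]). Since $d(r\zeta)\asymp1-r+d(\zeta)$, radial integration gives, for $\zeta\in\mathbb T$,
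$$\int_{\mathbb D\cap B(\zeta,R)}\frac{dA}{d}\lesssim R,\qquad\int_{\mathbb D\cap B(\zeta,R)}\frac{dA}{d^{1+\eta}}\lesssim R^{1-\eta}.$$
So $dA/d$ is a Carleson measure for $H^2$. Summing over dyadic annuli gives
$$\int_{\mathbb T}\frac{d(\zeta)^{-\eta}\,dm(\zeta)}{d(z)+|\zeta-z|}\lesssim d(z)^{-\eta},\qquad\int_{\mathbb D}\frac{d(z)^{-1-\eta}\,dA(z)}{d(z)+|\zeta-z|}\lesssim d(\zeta)^{-\eta}.\tag{3.1}$$

**Lemma 2.** Suppose that $u:\mathbb C\setminus K\to(0,\infty)$ satisfies
$$u(z')\le u(z)\big(1+2|z-z'|/d(z)\big)\quad\text{for all }z,z'\notin K.\tag{3.2}$$
Then there is a bounded outer function $\Psi$ with $|\Psi|\asymp u$, $|\Psi'|\lesssim u/d$ and $|\Psi''|\lesssim u/d^2$ on $\mathbb D$. The constants depend only on $K$.

*Proof.* A Whitney partition of unity gives a smooth real $v$ with $|v-\log u|\lesssim1$ and $|\nabla^jv|\lesssim d^{-j}$ for $1\le j\le4$. Fix $z\in\mathbb D$ and put $r=d(z)$. If $R\ge r$ and $|\zeta-z|\le R$, then (3.2), used in both directions, gives
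$$|v(\zeta)-v(z)|\lesssim\log(2R/r)+\log(2R/d(\zeta)).$$
By porosity,
$$\int_{|\zeta-z|\le R}|v(\zeta)-v(z)|\,dm(\zeta)\lesssim R\log(2R/r).\tag{3.3}$$

Let $\Psi$ be the outer function with modulus $e^v$. Using a smooth cutoff, split $v-v(z)=v_1+v_2$ on $\mathbb T$, where $v_1$ is supported in $B(z,r/2)$ and $v_2$ vanishes on $B(z,r/4)$.

The derivative bounds give $|\hat v_1(n)|\lesssim r(1+r|n|)^{-4}$. So the $j$th derivative of the Herglotz integral of $v_1$ is $O(r^{-j})$ for $j=0,1,2$.

By (3.3), $\int|v_2||\zeta-z|^{-j-1}dm\lesssim r^{-j}$ for $j=1,2$. Since $1-|z|\le r$, the Poisson integral of $v_2$ at $z$ is also $O(1)$.

Hence $\log|\Psi(z)|=v(z)+O(1)$ and $|(\log\Psi)^{(j)}(z)|\lesssim r^{-j}$ for $j=1,2$. Finally, $u\le3u(0)$ on $\mathbb D$. ∎

For the rest of the section put
$$u(z)=\Big(1+\int\frac{d\rho(w)}{(|z-w|+d(z))^2}\Big)^{-1/2},\qquad d\tau=\frac{u^2V}{d^2}\,dA.$$
The function $z\mapsto|z-w|+d(z)$ is 2-Lipschitz and at least $d(z)$, so $u$ satisfies (3.2). Let $\Psi$ be the function given by Lemma 2.

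**Lemma 3.** The measure $\tau$ is a Carleson measure for $H^2$. Every $h\in\mathcal H$ can be written on $\mathbb T$ as
$$h=G+\Psi\bar s,\qquad G\in\mathcal D_\rho,\quad s\in zH^2,\quad\|G\|+\|s\|_2\lesssim\|h\|.$$

*Proof. Step 1: the measure $\tau$.* Let $z_0\in\overline{\mathbb D}\setminus K$ and $(1-|z_0|)/2\le t\le d(z_0)/2$. We have $|1-\bar wz|\ge\max(|z-w|,1-|z|)$. Treating $|w-z_0|\ge2t$ and $|w-z_0|<2t$ separately gives
$$\int_{\mathbb D\cap B(z_0,t)}\frac{1-|z|^2}{|1-\bar wz|^2}\,dA\lesssim\frac{t^3}{(t+|z_0-w|)^2}\le\frac{t\,d(z_0)^2}{(d(z_0)+|z_0-w|)^2}.$$
Hence $\tau(B(z_0,t))\lesssim t$. Taking $t=d(z_0)/2$ and using Fubini's theorem, we obtain
$$\int\varphi\,d\tau\lesssim\int_{\mathbb D}\varphi\,\frac{dA}{d}\tag{3.4}$$
for every positive $\varphi$ that varies by at most a fixed factor on each disc $B(z,d(z)/2)$.

For $\zeta\in\mathbb T$, the bound $\tau(B(\zeta,t))\lesssim t$ has been proved when $t\le d(\zeta)/2$. For larger $t$ it follows from (3.4) with $\varphi(z)=t^2(t+d(z)+|z-\zeta|)^{-2}$. So $\tau$ is a Carleson measure.

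*Step 2: construction of $s$.* By (F1), we may assume $h=\bar k$ with $k\in\mathcal D_\rho$ and $k(0)=0$. For $q\in zH^2$, put
$$\Lambda(q)=\int_{\mathbb D}(q/\Psi)'\,\overline{k'}\,\log\frac1{|z|^2}\,dA.$$
For analytic $F$, power series show that $\int|F|^2\log|z|^{-2}dA\le2\int|F|^2(1-|z|^2)dA$. Therefore
$$|\Lambda(q)|^2\le4\int\Big|\frac{k'}\Psi\Big|^2(1-|z|^2)\,dA\cdot\int\Big|q'-q\frac{\Psi'}\Psi\Big|^2(1-|z|^2)\,dA.$$
Since $|1-\bar wz|\le|z-w|+2d(z)$, we have $(1-|z|^2)u^{-2}\le4V$. So the first integral is $O(\|k\|^2)$. The second is at most a constant times $\|q\|_2^2+\int|q|^2dA/d\lesssim\|q\|_2^2$.

Thus $\Lambda(q)=\int q\bar s\,dm$ for some $s\in zH^2$ with $\|s\|_2\lesssim\|k\|$. Take $q=\Psi p$ with $p\in zH^2$. The Littlewood–Paley identity gives $\int p\,(\bar k-\Psi\bar s)\,dm=0$. Hence $G=\bar k-\Psi\bar s$ belongs to $H^2$, and $\|G\|_2\lesssim\|k\|$.

*Step 3: the norm of $G$.* Cauchy's formula gives
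$$G'(z)=-\int\frac{\Psi(\zeta)-\Psi(z)-\Psi'(z)(\zeta-z)}{(1-\bar\zeta z)^2}\,\bar\zeta\,\overline{s(\zeta)}\,dm(\zeta).$$
The subtracted affine function contributes nothing, because $s(0)=0$. If $|\zeta-z|\le d(z)/2$, the numerator is $O(u(z)|\zeta-z|^2/d(z)^2)$ by Taylor's formula. Otherwise it is $O(u(z)|\zeta-z|/d(z))$ by (3.2). So
$$|G'(z)|\lesssim\frac{u(z)}{d(z)}\int\frac{|s(\zeta)|\,dm(\zeta)}{d(z)+|\zeta-z|}.$$
By Cauchy–Schwarz, (3.1) and (3.4),
$$\int|G'|^2V\,dA\lesssim\int|s(\zeta)|^2d(\zeta)^\eta\int\frac{d(z)^{-\eta}\,d\tau(z)}{d(z)+|\zeta-z|}\,dm(\zeta)\lesssim\|s\|_2^2.\qquad∎$$

**Proposition 4.** There is an outer $\Phi\in\mathcal D_\rho$ with $|\Phi|\asymp d^2$ on $\mathbb D$ such that $f\vee\Phi$ is cyclic for every outer $f\in\mathcal D_\rho$ with $\operatorname{cap}Z(f)=0$.

*Proof.* Apply Lemma 2 to $\min(1,d/\varepsilon)$ to get outer functions $\Phi_\varepsilon$ with $|\Phi_\varepsilon'|\lesssim\min(1/d,1/\varepsilon)$. They are multipliers, because the identity $F=(zF)'-zF'$ gives $\int|F|^2V\,dA\lesssim\|F\|^2$. Put $\Phi=\Phi_1^2$ and $\mathcal M=[f\vee\Phi]$. By (F2) and (F4), $\mathcal M$ contains $f$ and every $\Phi_\varepsilon$.

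We first show that
$$\mathcal D_\rho\cap\Psi H^2\subset\mathcal M.\tag{3.5}$$
Let $F=\Psi q\in\mathcal D_\rho$ with $q\in H^2$. Then $F\Phi_\varepsilon\in\mathcal M$. These functions are bounded in norm, since
$$\int|F\Phi_\varepsilon'|^2V\,dA\lesssim\int|q|^2d\tau\lesssim\|q\|_2^2.$$
Along a sequence $\varepsilon\to0$, we have $\Phi_\varepsilon\to\Phi_0$ pointwise, with $|\Phi_0|\asymp1$. By (F2), $F\Phi_0\in\mathcal M$, and then $F\in\mathcal M$.

Write $\mathcal M=[\phi]$ as in (F3). Since $f\in[\phi]\subset\mathcal D_\rho(Z(\phi))$, we have $\operatorname{cap}Z(\phi)=0$. By Lemma 1, there are $\chi\in\mathcal H$ of arbitrarily small norm and $\delta>0$ such that $0\le\chi\le1$ and $\chi=1$ a.e. on $\{|\phi|<\delta\}$. Then
$$1-\chi=\phi h,\qquad h=\frac{(1-\chi)\bar\phi}{\max(|\phi|,\delta)^2}\in\mathcal H.$$
By Lemma 3, write $\chi=G+\Psi\bar s$ and $h=G_1+\Psi\bar s_1$. This gives
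$$1-G-\phi G_1=\Psi(\bar s+\phi\bar s_1).$$
The left side lies in $\mathcal D_\rho$. Its quotient by the outer function $\Psi$ has boundary values in $L^2$, so it lies in $H^2$ by Smirnov's theorem. By (3.5), the left side belongs to $\mathcal M$.

Also $\phi G_1\in\mathcal M$, so $1-G\in\mathcal M$. Since $\|G\|\lesssim\|\chi\|$ is arbitrarily small, $1\in\mathcal M$. ∎

## 4. Localization and proof of Theorem A

We combine Korenblum's method [Ko], as used in [EKR1], with Baire's theorem. For outer $f$, let $f_\Gamma$ be the outer function with modulus $|f|$ on $\Gamma$ and $1$ elsewhere. Outer functions are normalized to be positive at $0$.

**Lemma 5.** Let $f$ be outer with $|f|\le1$. If $\Gamma$ is a finite union of arcs and $\partial\Gamma$ lies in a nonempty compact set $X\subset\mathbb T$, then
$$|f_\Gamma'|\le C_f\,(|f'|+d_X^{-2})\quad\text{on }\mathbb D.$$

*Proof.* Put $\delta=d_X(z)$ and $L=\log(1/f(0))$. If $1-|z|\ge\delta^2/8$, use $|f_\Gamma'(z)|\le1/(1-|z|)$.

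Otherwise, the arc $\mathbb T\cap B(z,\delta)$ misses one of the sets $\Gamma$ and $\mathbb T\setminus\Gamma$. Call that set $\Gamma'$. The Herglotz formula gives $|f_{\Gamma'}'(z)/f_{\Gamma'}(z)|\le2L/\delta^2$ and $|f_{\Gamma'}(z)|\ge e^{-L}$. Since $f_\Gamma$ is either $f_{\Gamma'}$ or $f/f_{\Gamma'}$, the estimate follows. ∎

Let $\mathcal K$ be either the class of porous compact sets, or the class of compact sets with $\log d_K\in\bigcup_{p>1}L^p(\mathbb T)$. Both consist of null sets and are stable under adding finitely many points. Both are also stable under
$$K\mapsto K^+=K\cup\{\zeta\in\mathbb T:d_K(\zeta)=2^{-j}\text{ for some }j\ge1\}.$$
For the first class, the middle third of an arc missing $K$ contains only boundedly many new points. For the second, the condition says that $|K|=0$ and $\sum|J|\log^p(e/|J|)<\infty$ over the complementary arcs. The new points cut each $J$ into arcs whose lengths, in decreasing order, are $O(2^{-i/2}|J|)$, so the sum stays finite.

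**Proposition 6.** Let $f\in\mathcal D_\rho$ be outer. Suppose that for each nonempty $K\in\mathcal K$ there is an outer $\Phi\in\mathcal D_\rho$ such that $|\Phi|\lesssim d_K^2$ on $\mathbb D$ and $f\vee\Phi$ is cyclic. If $\underline Z(f)\cap\operatorname{supp}\rho$ is covered by countably many members of $\mathcal K$, then $f$ is cyclic.

*Proof.* Put $\mathcal M=[f]$. Let $\Sigma$ be the compact set of $\zeta\in\mathbb T$ such that no outer function in $\mathcal M$ is essentially bounded away from zero on an arc around $\zeta$. Clearly $\Sigma\subset\underline Z(f)$. By (F4), we may now replace $f$ by $f\wedge1$.

Compactness and (F4) give the following.

$(*)$ For each compact $L\subset\mathbb T\setminus\Sigma$, some outer $F\in\mathcal M$ satisfies $|F|\ge|f|$ a.e. on $\mathbb T$ and $|F|\ge1$ a.e. on $L$.

By (F2), it therefore suffices to show that $\Sigma=\emptyset$.

*First, $\Sigma\subset\operatorname{supp}\rho$.* Let $J$ be a closed arc missing $\operatorname{supp}\rho$. Let $O_n$ be outer with modulus $\min(n,1/|f|)$ on $J$ and $1$ elsewhere. The $O_n$ are analytic and uniformly bounded on a fixed neighbourhood of $\operatorname{supp}\rho$, and $|fO_n|\le1$. Hence
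$$|f(\zeta)|\,|O_n(\zeta)-O_n(w)|\lesssim|\zeta-w|\qquad(w\in\operatorname{supp}\rho),$$
and so $D_w(fO_n)\lesssim1+D_w(f)$. By (F2), the functions $fO_n$ and their limit $f_{\mathbb T\setminus J}$ lie in $\mathcal M$. Thus $\Sigma$ misses the interior of $J$.

*Now suppose $\Sigma\ne\emptyset$.* By Baire's theorem, there are $K_0\in\mathcal K$ and an open arc $I$, with endpoints $x,y$, such that $\emptyset\ne\Sigma\cap I\subset K_0$. Put $K_1=K_0\cup\{x,y\}$, and let $\Phi$ correspond to $K=K_1^+$. The sets
$$\Gamma_j=(\mathbb T\setminus I)\cup\{\zeta\in\mathbb T:d_{K_1}(\zeta)\le2^{-j}\}$$
are finite unions of arcs with boundary in $K$. By Lemma 5, $|(\Phi f_{\Gamma_j})'|\lesssim|\Phi'|+|f'|+1$ uniformly in $j$.

The closure of $\mathbb T\setminus\Gamma_j$ misses $\Sigma$. So $(*)$ and (F2) give $\Phi f_{\Gamma_j}\in\mathcal M$. Since $|K_1|=0$, letting $j\to\infty$ gives $\Phi f_{\mathbb T\setminus I}\in\mathcal M$.

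By Lemma 5, the bounded outer function $b=(1-\bar xz)^2(1-\bar yz)^2f_{\mathbb T\setminus I}$ lies in $\mathcal D_\rho$. By (F2), both $bf$ and $b\Phi$ lie in $\mathcal M$. Then (F4) gives
$$[b]=[b]\cap[f\vee\Phi]=[b\,(f\vee\Phi)]=[(bf)\vee(b\Phi)]\subset\mathcal M.$$
But $|b|$ is bounded away from zero near each point of $I$. This contradicts $\Sigma\cap I\ne\emptyset$. ∎

**Proof of Theorem A.** Propositions 4 and 6 prove (BS) under the σ-porosity hypothesis, for every $\rho$. To identify $[f]$, we use the change of weight from [BEEH, Theorem 5.5].

Write $\mathcal D_\rho(Z(f))=[\psi]$ as in (F3), and put $\rho'=|\psi|^2\rho\le\rho$. The function $\psi$ is outer, because $f\in[\psi]$. By (F4), $[\psi^2]=[\psi]$. By the isometry in (F3), this says that $\psi$ is cyclic in $\mathcal D_{\rho'}$. So $\operatorname{cap}_{\rho'}Z(\psi)=0$. Also
$$\operatorname{cap}_{\rho'}(Z(f)\setminus Z(\psi))\le\operatorname{cap}_{\rho}(Z(f)\setminus Z(\psi))=0.$$
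Hence $\operatorname{cap}_{\rho'}Z(f)=0$. Since $\operatorname{supp}\rho'\subset\operatorname{supp}\rho$, the case already proved shows that $f$ is cyclic in $\mathcal D_{\rho'}$. Thus $\psi\in[\psi f]\subset[f]$. ∎

## 5. Proof of Theorem B

Theorem A gives (a)⇒(d). With (F3) and (F4), it also gives (a)⇒(b). For (b)⇒(c), suppose that $[f]=\Theta H^2\cap\mathcal D_\rho(E)$, with $f$ outer and $\operatorname{cap}Z(f)=0$. Then $\Theta$ is constant and $\operatorname{cap}E=0$, so $f$ is cyclic.

It remains to refute (c) and (d) when $K$ is not σ-porous. As in [CFG, Ma], the idea is to propagate smallness backwards through the generations of a Cantor set. We use the following test.

**Lemma 7.** Suppose that $f$ is cyclic and $|f|\lesssim d_E$ on $\mathbb D$. Then there are outer functions $g_k$, with $|g_k|\to1$ locally uniformly, each satisfying
$$|g|\le1,\qquad D(g)\le1,\qquad|g|\le C_g\,d_E.\tag{5.1}$$

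*Proof.* Take polynomials with $p_kf\to1$. Let $F_k$ be the outer factor of $p_kf$, and put $g_k=F_k\wedge1$. Then $|g_k|\le\|p_k\|_\infty|f|$, and $D(g_k)\le D(p_kf)\to0$ by (F4). With $P$ the Poisson integral, $|g_k|\ge|p_kf|\exp(-P[\log^+|p_kf|])\to1$ locally uniformly. ∎

**Full arcs.** Suppose $K$ is not σ-porous. Remove from $K$ every open arc in which $K$ is σ-porous. By Lindelöf's theorem, the remainder $K'$ is compact and nonempty, and it is not σ-porous in any open arc that it meets.

Call a closed arc $J$ *$N$-full* if each subarc of length $|J|/(10N)$ meets $K'$. Every open arc meeting $K'$ contains arbitrarily short $N$-full arcs. Otherwise the intersection of $K'$ with a small closed arc centred on $K'$ would be porous.

**Parameters.** Let $c_0,C_0$ be the absolute constants in (5.3) below. Put $N_{-1}=16$ and $P_0=1$. Recursively, put $\Lambda_n=2^nP_n$, choose an integer $N_n\ge4\Lambda_n^2$ with
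$$\big((1+C_0)N_n^{-1/4}\big)^{c_0/\Lambda_n}\le N_{n-1}^{-1/4},\tag{5.2}$$
and put $P_{n+1}=P_nN_n$. Note that $\sum_{k\ge n}N_k^{-1/2}\le2N_n^{-1/2}\le1/\Lambda_n$.

**Construction.** We build families $\mathcal G_n$ of $P_n$ disjoint $N_n$-full arcs, starting from one arc $I_0$ with $|I_0|\le1/2$. For $I\in\mathcal G_n$, put
$$s_I=\Lambda_n|I|,\qquad z_I=(1-s_I)x_I,\qquad t_I=|I|/N_n.$$
Cut $I$ into $N_n$ cells of length $t_I$. In the middle third of each cell choose a short $N_{n+1}$-full arc $J$. These children form $\mathcal G_{n+1}$.

For each child put $R_J=(t_Is_J)^{1/2}$, and place an atom of mass $N_n^{-1/2}t_I$ at
$$w_J=(1-R_J)x_J\quad\text{to refute (c)},\qquad w_J=e^{iR_J}x_J\quad\text{to refute (d)}.$$
Let $\rho$ be the sum of these atoms. Its mass is at most $1$.

We take each $J\in\mathcal G_n$, $n\ge1$, with parent $I$, so short that
$$s_J\le10^{-4}t_I,\qquad|J|\log\frac{eN_n}{|J|}\le\frac1{\Lambda_n},\qquad|J|\le\frac{\delta_n^2}{\Lambda_n}.$$
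The first condition ensures that $w_J\notin J$ and that the radial projection of $w_J$ lies in the cell of $J$.

In the third condition, $\delta_n>0$ is a lower bound for the distance from $x_J$ to all atoms other than those of $J$ and its descendants. It can be fixed before $\mathcal G_n$ is chosen. Indeed, the finitely many earlier atoms lie off the compact set $\bigcup\mathcal G_{n-1}$, and the other atoms in question project into other cells.

Put $E=\bigcap_n\bigcup\mathcal G_n$. Every chosen arc meets $E$, and $E\subset K'$. The atoms accumulate only on $E$, so in the first version $\mathbb T\cap\operatorname{supp}\rho\subset K$.

**The set $E$ has capacity zero.** Apply (2.1) to $J\in\mathcal G_n$.

* The atom $w_J$ contributes $O(t_I|J|/R_J^2)=O(1/\Lambda_n)$.
* The atoms of its descendants have total mass at most $|J|/\Lambda_n$, so they contribute at most $1/\Lambda_n$.
* All other atoms contribute at most $|J|/\delta_n^2\le1/\Lambda_n$.

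Hence $\operatorname{cap}E\lesssim P_n/\Lambda_n=2^{-n}$ for every $n$.

**The set $E$ is a Carleson set.** Clearly $|E|=0$. For $I\in\mathcal G_n$, the part of $I$ outside its children consists of $2N_n$ arcs of length $\asymp t_I$ that miss $E$. It contributes $O(|I|\log(eN_n/|I|))$ to $\int\log(2/d_E)\,dm$. The contributions of generation $n\ge1$ total $O(2^{-n})$.

By [TW], every Carleson set is the zero set of an outer function in $C^\infty(\overline{\mathbb D})$. Let $f$ be such a function for $E$. Then $f\in\mathcal D_\rho$ and $|f|\lesssim d_E$.

**The function $f$ is not cyclic.** Let $g$ satisfy (5.1), and put $\mu_n=\max_{I\in\mathcal G_n}|g(z_I)|$. By (F1),
$$|g(z)-g(w)|^2\le\frac{|z-w|^2}{1-|z|^2}\,D_w(g).$$
Let $J$ be a child of $I\in\mathcal G_n$, and let $\zeta$ lie in the cell of $J$. For $w=w_J$, the fraction is $O(t_I)$ both at $z=z_J$ and at $z=(1-t_I)\zeta$. So
$$|g((1-t_I)\zeta)|\le\mu_{n+1}+C_0\big(t_ID_{w_J}(g)\big)^{1/2}.$$
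Since $\sum_JN_n^{-1/2}t_ID_{w_J}(g)\le D(g)\le1$, Cauchy–Schwarz gives
$$\frac1{|I|}\int_I|g((1-t_I)\zeta)|\,dm(\zeta)\le\mu_{n+1}+C_0N_n^{-1/4}.$$
The Poisson kernel at $z_I/(1-t_I)$ is at least $c_0/s_I$ on $I$. As $\log|g|$ is harmonic and nonpositive, Jensen's inequality yields
$$\mu_n\le\big(\mu_{n+1}+C_0N_n^{-1/4}\big)^{c_0/\Lambda_n}.\tag{5.3}$$

By (5.2), the bound $\mu_{n+1}\le N_n^{-1/4}$ implies $\mu_n\le N_{n-1}^{-1/4}$. The former holds for large $n$, since $|g|\le C_gd_E$ gives $\mu_{n+1}\lesssim C_g/N_n$. Downward induction gives $|g(z_{I_0})|\le1/2$. By Lemma 7, $f$ is not cyclic. ∎

## 6. Proof of Theorem C

Here $\rho=m$, and $\operatorname{cap}$ has the same null sets as outer logarithmic capacity. Let $f$ be outer with $\operatorname{cap}Z(f)=0$. Dyadic capacity and enlarged arcs of length $|I|^{1/q}$ are familiar tools; compare [ARSW].

### Part (i)

We have $P[\log^-|f|]=P[\log^+|f|]-\log|f|$ and $P[\log^+|f|](z)\lesssim(1-|z|)^{-1/2}$. Evaluating at $(1-|I|)x_I$ gives
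$$\int_I\log^-|f|\,dm\lesssim|I|^\beta\quad\text{for all arcs }I,\qquad\beta=\min(\tfrac12,1-\sigma).\tag{6.1}$$
Fix an integer $q\ge4/\beta$. By Lemma 1, choose an open set $\Omega$ of small capacity and $\delta\in(0,1)$ with $|f|\ge\delta$ off $\Omega$. Now replace $f$ by $f\wedge1$. Constants below may depend on $f$ and $q$, but not on $\Omega$ or $\delta$.

**Step 1: a monotone dyadic potential.** Let $\hat I$ denote the parent of a dyadic arc $I$. Consider nonnegative sequences $a(I)$ such that
$$\sum_{I\supset J}a(I)\ge6q\quad\text{for every dyadic arc }J\subset\Omega.$$
Suppose $h\in\mathcal H$ equals $1$ a.e. on $\Omega$, and let $h_I$ be its mean on $I$. Then $a(I)=6q|h_I-h_{\hat I}|$, with $a(\mathbb T)=6q|h_{\mathbb T}|$, is such a sequence. Since $\sum_{I\ni x,y}|I|^{-2}\lesssim|x-y|^{-2}$, Douglas' formula gives $\sum a(I)^2\lesssim\|h\|^2$.

Take the admissible sequence of least $\ell^2$ norm $\varepsilon$. Then $\varepsilon^2\lesssim\operatorname{cap}\Omega$, and we may assume $\varepsilon\le1$. It satisfies $a(I)\le a(\hat I)$. Otherwise, moving a little mass from $I$ to $\hat I$ would preserve the constraints and decrease the norm.

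Define
$$t(\mathbb T)=1,\qquad t(I)=\max\big(t(\hat I)-a(I),\,2^{-1/4}t(\hat I)\big),\qquad\lambda(I)=\log\frac{t(\hat I)}{t(I)}.$$
Then
$$0\le t(I)\lambda(I)\le a(I),\qquad t(J)\le t(I)\,(|J|/|I|)^{1/4}\quad(I\subset J).\tag{6.2}$$

**Step 2: an analytic function controlled by $t$.** Put
$$\psi_I(z)=\frac{|I|}{1+|I|-\bar x_Iz},\qquad B_I=\{z\in\mathbb D:|z-x_I|\le10|I|\}.$$
We have $B_I\subset B_{\hat I}$. Also $\operatorname{Re}\psi_I>0$ on $\mathbb D$, and $\operatorname{Re}\psi_I\ge1/121$ on $B_I$. By (6.2), $\sum\lambda(I)|I|\le\sum a(I)|I|^{3/4}\lesssim\varepsilon$. Therefore
$$g=\exp\Big(-121\cdot24q\sum_{I\ne\mathbb T}\lambda(I)\psi_I\Big)$$
is analytic, with $|g|\le1$, $g(0)=1-O(\varepsilon)$, and $|g|\le t(J)^{24q}$ on each $B_J$.

Given $I$ and $z$, there is a dyadic $J\supset I$ with $z\in B_J$ and $|J|\lesssim|I|+|z-x_I|$. By (6.2), $|g(z)|\lesssim t(I)(1+|z-x_I|/|I|)^{1/4}$. Consequently
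$$|g'(z)|\lesssim\sum_Ia(I)k_I(z),\qquad k_I(z)=\frac{|I|^{3/4}}{(|I|+|z-x_I|)^{7/4}}.$$
Put $y=1-|z|$ and let $\ell$ run over the dyadic lengths. Then
$$\sum_I|I|^{1/2}k_I(z)\lesssim\sum_\ell\frac{\ell^{1/4}}{(\ell+y)^{3/4}}\lesssim y^{-1/2},$$
$$\int k_I\,y^{-1/2}\,dA\lesssim|I|^{3/4}\int_0^1\frac{y^{-1/2}\,dy}{(|I|+y)^{3/4}}\lesssim|I|^{1/2}.$$
Schur's test gives $\|g'\|_{L^2(dA)}\lesssim\varepsilon$.

**Step 3: a cover of $\Omega$.** Fix $\zeta\in\Omega$. Let $I_j$ be the dyadic arc of length $2^{-j}$ containing it, and put $a_j=a(I_j)$. This sequence is nonincreasing, and $\sum_{j\ge0}a_j\ge6q$. So $\sum_{n\ge1}a_{qn}\ge5$.

Call $j\ge1$ *linear* if $t(I_j)=t(I_{j-1})-a_j$. Then $\sum_{j\text{ linear}}a_j\le1$. Call $n$ *bad* if more than $n/2$ of the indices $1,\dots,n$ are linear. Considering the largest bad $n\le N$ shows that
$$\#\{\text{bad }n\le N\}\le2\,\#\{\text{linear }j\le N\}.$$
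By monotonicity and summation by parts,
$$\sum_{n\text{ bad}}a_{qn}\le\sum_{n\text{ bad}}a_n\le2.$$
Since $\sum n^{-2}<2$, some $n$ is not bad and has $a_{qn}\ge n^{-2}$. For this $n$ we have $t(I_n)\le2^{-n/8}$. So the arc $I=I_{qn}$ satisfies
$$|g(z)|\le|I|^3\quad\text{whenever }|z-x_I|\le5|I|^{1/q},\tag{6.3}$$
because such $z$ lie in $B_{I_n}$.

Let $\mathcal F$ be the family of maximal arcs obtained in this way. They are disjoint and cover $\Omega$. At most $\varepsilon^2n^4$ arcs have $a(I)\ge n^{-2}$. Hence
$$\sum_{I\in\mathcal F}|I|^{\beta/2}\le\varepsilon^2\sum_nn^42^{-qn\beta/2}\lesssim\varepsilon^2.\tag{6.4}$$

**Step 4: inserting $f$.** For $I\in\mathcal F$, put
$$b_I=f_I\prod_{x\in\partial I}\Big(\frac{1-\bar xz}{1+|I|-\bar xz}\Big)^2.$$
Each fraction has modulus at most $\min(1,|z-x|/|I|)$ and derivative $O(|I|(|I|+|z-x|)^{-2})$. Thus $|b_I|\le1$, and $b_I(0)\ge\exp(-C|I|^\beta)$ by (6.1).

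Lemma 5 gives $|b_I'|\lesssim|f'|+|I|^{-2}$ on $\mathbb D$. If $|z-x_I|>5|I|^{1/q}$, then $\operatorname{dist}(z,I)\ge|I|^{1/q}$. In that case the Herglotz formula and (6.1) give $|b_I'(z)|\lesssim|I|^{\beta-2/q}\le|I|^{\beta/2}$. Together with (6.3), these bounds yield
$$\|g\,b_I'\|_{L^2(dA)}\lesssim|I|^{\beta/2}.$$

Let $G=g\prod_{I\in\mathcal F}b_I$. The product converges locally uniformly, since $|b_I|\le1$ and $\sum(1-b_I(0))<\infty$. We have $|G'|\le|g'|+\sum|g\,b_I'|$. By (6.4), $\|G'\|_{L^2(dA)}\lesssim\varepsilon$ and $G(0)=1-O(\varepsilon)$. So $\|G-1\|\lesssim\varepsilon$.

Finally, $|f|\ge\delta$ a.e. off $\bigcup\mathcal F$, so $|G|\le\prod|f_I|\le|f|/\delta$ on $\mathbb D$. By (F2), $G\in[f]$. Letting $\operatorname{cap}\Omega\to0$ proves (i).

### Part (ii)

Suppose $\log d_K\in L^p$ with $p>1$, and let $\Phi$ be outer with modulus $d_K^2$. Comparison with $(z-x)^2$, for $x\in K$, gives $|\Phi|\le d_K^2$ on $\mathbb D$. Carleson's formula [EKMR, Theorem 7.4.1] reads
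$$D(\Phi)=2\iint\frac{(d_K(x)^4-d_K(y)^4)\log(d_K(x)/d_K(y))}{|x-y|^2}\,dm(x)\,dm(y).$$
Since $d_K$ is Lipschitz, the integrand is $O(1+|\log d_K(x)|+|\log d_K(y)|)$. To see this, distinguish whether the two distances are within a factor $2$ of each other. Hence $\Phi\in\mathcal D$.

Now $\log|f\vee\Phi|\in L^p$ and $Z(f\vee\Phi)\subset Z(f)$. So $f\vee\Phi$ is cyclic by (i), and Proposition 6 completes the proof. ∎

## 7. Proof of Theorem D

**Construction.** Increasing positive integers $L_n$ will be specified below, depending only on $\alpha$ and $\beta$. Given them, choose integers $b_n$ growing so fast that $(1-\alpha)L_n\le(\beta-\alpha)b_n$ and
$$b_n':=b_n+L_n<a_n:=b_{n+1}-\lceil L_n/\alpha\rceil.$$
Put $\gamma(j)=0$ for $j\le b_1$, and
$$\gamma(j)=\begin{cases}(1-\alpha)(j-b_n),&b_n\le j\le b_n',\\ \min\{(1-\alpha)L_n+(\beta-\alpha)(j-b_n'),\ \alpha(b_{n+1}-j)\},&b_n'\le j\le b_{n+1}.\end{cases}$$
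The function $\varphi(j)=\alpha j+\gamma(j)$ has increments in $[0,1]$, and $\varphi(j)\le\beta j$.

Starting from $\mathbb T$, retain $2^{\lfloor\varphi(j)\rfloor}$ closed dyadic arcs of length $2^{-j}$ as follows. Keep both children of every retained arc when $\lfloor\varphi\rfloor$ increases, and only the left child otherwise. In particular, all children are kept between levels $b_n$ and $b_n'$. Let $E$ be the resulting compact set.

**Size of $E$.** For $t\le2^{-j}$ we have $|E_t|\lesssim2^{\varphi(j)-j}$. This gives $|E_t|=O(t^{1-\beta})$. It also gives $t^\alpha|E_t|\lesssim t$ on each interval $[2^{-b_n-1},2^{-b_n}]$, so the integral in the theorem diverges.

The inequality $1-x\le\log(1/x)$ shows that $V(z)\le1-|z|^2+\omega(z)$. So (2.1) gives
$$\|\chi_J\|^2\lesssim V((1-|J|)x_J)\lesssim|J|^\alpha.$$
Let $h_n=\max_J\chi_J$, taken over the retained arcs of level $b_n$. These functions are bounded in $\mathcal H$, equal $1$ near $E$, and tend to $0$ in $L^2$. Hence they tend weakly to $0$ in $\mathcal H$, and suitable convex combinations tend to $0$ in norm. Thus $\operatorname{cap}E=0$.

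**Noncyclicity.** Let $g$ satisfy (5.1), and put $r_j=1-2^{-j}$. For a retained arc $I$ of level $j$, put $M_I=\max_{\zeta\in I}|g(r_j\zeta)|$. Let $m_j$ be the mean of $M_I$ over these arcs.

The oscillation of $g$ on $\{r\zeta:\zeta\in I,\ r_j\le r\le r_{j+1}\}$ is at most
$$C\,2^{\alpha j/2}\Big(\int_{W_I}|g'|^2\omega\,dA\Big)^{1/2},$$
where $W_I$ is the $2^{-j-2}$-neighbourhood of that set. The sets $W_I$ have bounded overlap, and all retained arcs of one level have equally many children. Cauchy–Schwarz therefore gives $m_j\le m_{j+1}+C2^{-\gamma(j)/2}$. Summing two geometric series,
$$m_{b_n'}\le m_{a_n}+\epsilon_n,\qquad\epsilon_n=C_{\alpha,\beta}\,2^{-(1-\alpha)L_n/2}.\tag{7.1}$$

Next let $J\subset I$ be retained arcs of levels $b_{n+1}$ and $a_n$. Apply the Poisson formula to $\log|g|\le0$ in the disc of radius $r_{b_{n+1}'}$. At the points $r_{a_n}\zeta$ with $\zeta\in I$, the kernel is at least $c2^{a_n}$ on $J$, where $0<c\le1$ is absolute. Jensen's inequality gives
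$$M_I\le\Big(\frac1{|J|}\int_J|g(r_{b_{n+1}'}\zeta)|\,dm\Big)^{\theta_n},\qquad\theta_n=c\,2^{-\lceil L_n/\alpha\rceil}.$$
All dyadic subarcs of $J$ of level $b_{n+1}'$ are retained. Averaging over $J$ and using concavity, we get $m_{a_n}\le(m_{b_{n+1}'})^{\theta_n}$. With (7.1),
$$m_{b_n'}\le(m_{b_{n+1}'})^{\theta_n}+\epsilon_n.$$

For fixed $\alpha,\beta$, the numbers $\theta_n$ and $\epsilon_n$ depend only on $L_n$. Choose the $L_n$ successively so that $\epsilon_1\le1/4$ and $(2\epsilon_{n+1})^{\theta_n}\le\epsilon_n$. Then $m_{b_{n+1}'}\le2\epsilon_{n+1}$ implies $m_{b_n'}\le2\epsilon_n$.

Every retained arc meets $E$, so $m_{b_n'}\lesssim C_g2^{-b_n'}=o(\epsilon_n)$. Downward induction gives $m_{b_1'}\le1/2$. By Lemma 7, no $f$ with $|f|\lesssim d_E$ is cyclic.

As shown in §6, the outer function with modulus $d_E^2$ belongs to $\mathcal D\subset\mathcal D_\alpha$ and is bounded by $d_E^2$ on $\mathbb D$. The theorem therefore applies to it. ∎
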